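\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\grad}{grad}
\newcommand{\p}{\partial}
\newcommand{\ii}{\mathrm i}

\begin{document}

\title[Generalized Frobenius structures from closed one-forms]
{Generalized Frobenius Structures on Hurwitz Spaces and Their
Principal Hierarchies from Closed One-Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ma has shown that every extended primary differential defines a
generalized Frobenius structure on a Hurwitz space of arbitrary genus,
and that its principal hierarchy has a dispersionless Lax
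representation. We give a short proof of this theorem. Riemann's
bilinear relation shows that a one-form attached to a pair of Abelian
integrals is closed. Flatness, potentiality and the recursion relations
then follow from this and Cartan's formula. The proof uses no Cauchy or
Bergman kernel, no Rauch formula and no regularized pairing, and it
never computes the Levi--Civita connection. The same argument gives the
open extensions and the almost-dual structures.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Frobenius manifolds are Dubrovin's geometric model of the WDVV
equations \cite{Dub96}. Each of them carries a family of commuting
flows of hydrodynamic type, its principal hierarchy. Hurwitz spaces
supply examples in every genus, one for each primary differential
\cite{Dub92,Dub96}, and the corresponding flows are Whitham equations
\cite{FFM,Kr}. Liu, Qu and Zhang \cite{LQZ1,LQZ2} extended the theory
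to generalized Frobenius manifolds, whose unity need not be flat. Such
manifolds arise from the Legendre transformations of Strachan and
Stedman \cite{SS}; see also \cite{BFKPS}.

Ma \cite{Ma} recently proved that each member of an infinite family of
\emph{extended primary differentials} defines a generalized Frobenius
structure on a Hurwitz space, and wrote its principal hierarchy in Lax
form. That proof represents covectors by contour integrals, expresses
the metric, the connection and the product through the Cauchy kernel,
and constructs suitable contour data for each type of differential.
Our purpose is to prove the same theorem directly.

Parts of the theorem were accessible by earlier methods. Kokotov and
Korotkin \cite{KK}, Shramchenko \cite{Shr} and Rejeb \cite{Rej} obtain
flat metrics from Rauch's formulas for the Bergman kernel and the
Darboux--Egoroff equations, and Rejeb constructs in this way the
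structures with non-flat unity attached to quasi-homogeneous
differentials. Milanov \cite{Mil} uses primitive forms. The work
closest to ours is that of Romano \cite{Rom}, who follows Dubrovin.
From it we take the operators $D_e$ and $D_E$, the use of their kernels
to produce functions with a constant Gram matrix, and the argument for
the independence of these functions. Dubrovin and Romano rely on a
bilinear pairing of differentials, built from residues, periods and
principal-value integrals, and on a formula for its variation.

The simplification comes from never constructing this pairing. We use
only its differential, a one-form $\omega(\Phi,\Psi)$ given by a local
formula at the critical points. One application of Riemann's bilinear
relation shows that $\omega(\Phi,\Psi)$ is closed. Three choices of
$(\Phi,\Psi)$ then give the flat coordinates, the potentiality and the
recursion relations, each in a few lines. The particular list of
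differentials enters only through differentiating their singular parts
and counting the primary ones. The Lax equation follows from the
uniqueness argument of Flaschka, Forest and McLaughlin \cite{FFM}.

\subsection{Main results}

Let $H$ be the Hurwitz space of compact Riemann surfaces $C$ of genus
$g$ with a symplectic basis of cycles $\alpha_j,\beta_j$ and a
meromorphic function $\lambda$ with poles $\infty_0,\dots,\infty_m$ of
orders $n_0,\dots,n_m$. As in \cite{Ma}, the zeros of $\lambda$ are
simple, and its critical points $P_1,\dots,P_N$ are simple with distinct
values $u_a=\lambda(P_a)$. Here $N=2g+m-1+\sum_i n_i$, and the $u_a$ are
local coordinates on $H$. Put
\[
\p_a=\frac{\p}{\p u_a},\qquad \p_a\circ\p_b=\delta_{ab}\p_a,\qquad
e=\sum_a\p_a,\qquad E=\sum_a u_a\p_a .
\]

The extended primary differentials $\phi_I=d\Phi_I$, $I\in\mathcal I$,
are listed in Subsection~\ref{sec:ext}. Exactly $N$ indices are
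\emph{initial}; they label Dubrovin's primary differentials, whose span
is denoted by $\mathcal D$. Every other index $I$ has a predecessor
$I^-$. An object labelled by $I^-$ is zero when $I$ is initial.

Fix $\phi_0=d\Phi_0=\phi_{I_0}$, and replace $H$ by the open set on
which $\phi_0$ vanishes at none of the $P_a$. Write $X|_{\Phi_0}$ for
differentiation along a vector field $X$ on $H$ with $\Phi_0$ held
fixed. The metric is
\begin{equation}\label{eq:metric}
\eta_{\phi_0}(X,Y)=\sum_a\Res_{P_a}
\frac{(X|_{\Phi_0}\lambda)(Y|_{\Phi_0}\lambda)\,\phi_0^2}{d\lambda}.
\end{equation}

We use the terminology of \cite{LQZ2}. The data $(\eta,\circ,e)$ form a
\emph{generalized Frobenius manifold} if $\eta$ is flat, the tensor
$c(X,Y,Z)=\eta(X\circ Y,Z)$ is symmetric, and $\nabla c$ is symmetric,
where $\nabla$ is the Levi--Civita connection. It is \emph{conformal} of
charge $d$ if $\nabla\nabla E=0$, $\mathcal L_E\circ=\circ$ and
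$\mathcal L_E\eta=(2-d)\eta$. A \emph{Legendre field} is a vector field
$\xi$ with $X\circ\nabla_Y\xi=Y\circ\nabla_X\xi$. If it is invertible,
the \emph{generalized Legendre transformation} along $\xi$ replaces
$\eta(X,Y)$ by $\eta(\xi\circ X,\xi\circ Y)$.

\begin{thm}[{\cite[Theorem 1.1]{Ma}}]\label{thm:main}
Let $\phi_0$ be any extended primary differential.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $(H,\eta_{\phi_0},\circ,e)$ is a generalized Frobenius manifold.
\item Any two of these structures are related by a generalized Legendre
transformation where both are defined.
\item If $\phi_0$ is of pole type, of cycle type, or logarithmic with
$p=0$, the structure is conformal with Euler field $E$. If
$\phi_0\in\mathcal D$, then $\nabla e=0$.
\item There are vector fields $\xi_I$ with
$\nabla_X\xi_I=X\circ\xi_{I^-}$ and $\xi_{I_0}=e$, whose initial members
form a flat frame. The flows $\p v/\p T_I=\xi_I\circ v_x$ on loops
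$v(x)$ in $H$, which form the Legendre-extended principal hierarchy, are
Hamiltonian and commute. They are equivalent to
\begin{equation}\label{eq:lax}
\frac{\p\lambda}{\p T_I}\,\phi_0=\{\Phi_I,\lambda\}
:=d\Phi_I\,\p_x\lambda-d\lambda\,\p_x\Phi_I,\qquad I\in\mathcal I,
\end{equation}
where the derivatives in $T_I$ and $x$ are taken at fixed $\Phi_0$. The
flow $T_{I_0}$ is translation in $x$.
\end{enumerate}
\end{thm}

The method also proves the other three theorems announced in
\cite{Ma}. For Dubrovin's primary differentials, the open potentials
below are due to Almeida \cite{Alm} and to Proserpio and Strachan
\cite{PS}.

\begin{thm}[{\cite[Theorem 1.2]{Ma}}]\label{thm:open}
Let $t^\mu$ be flat coordinates of $\eta_{\phi_0}$. Use $s=\Phi_0$ as a
coordinate on a domain of $C$ where $\phi_0$ and $d\lambda$ do not
vanish, and write $\lambda=f(t,s)$. The open WDVV equations have a local
solution $F^o(t,s)$ whose partial derivatives satisfy
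\begin{equation}\label{eq:open}
F^o_s=f,\qquad
F^o_{\mu\rho}=\frac{f_\mu f_\rho-\sum_\tau c_{\mu\rho}^\tau f_\tau}{f_s}.
\end{equation}
The principal hierarchy of the rank-one extension consists of the flows
\eqref{eq:lax}, supplemented by $\p s/\p T_I=\p_x\Phi_I(t,s)$, and the
flows
\[
\frac{\p v}{\p T_{s,p}}=0,\qquad
\frac{\p s}{\p T_{s,p}}=\p_x\frac{f^{p+1}}{(p+1)!},\qquad p\ge0 .
\]
\end{thm}

Differentiating the second equation of \eqref{eq:open} in $s$ gives
Alcolado's condition \cite{Alc} on $f$.

Since the zeros of $\lambda$ are simple, no $u_a$ vanishes. The
almost-dual metric and product \cite{Dub04} are
$\widehat\eta(X,Y)=\eta_{\phi_0}(E^{-1}\circ X,Y)$ and
$X*Y=E^{-1}\circ X\circ Y$.

\begin{thm}[{\cite[Theorems 1.3 and 1.4]{Ma}}]\label{thm:dual}
$(H,\widehat\eta,*,E)$ is a generalized Frobenius manifold. Its
principal hierarchy is given by \eqref{eq:lax} with the integrals
$\widehat\Phi_{\gamma,p}$ and $\widehat\Phi_{\mathrm{un},p}$ of
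Section~\ref{sec:dual} in place of $\Phi_I$, and the flow
$(\mathrm{un},0)$ is translation in $x$. Theorem~\ref{thm:open} holds
for this structure with the same integrals and with $f=\log\lambda$.
\end{thm}

We do not treat the Shramchenko deformations discussed at the end of
\cite{Ma}.

\subsection{Organization of the paper}

Section~\ref{sec:forms} introduces the closed one-forms.
Section~\ref{sec:frob} completes the proof of Theorem~\ref{thm:main}.
Sections~\ref{sec:open} and~\ref{sec:dual} prove
Theorems~\ref{thm:open} and~\ref{thm:dual}, and are not needed for
Theorem~\ref{thm:main}.

\section{Horizontal integrals and closed one-forms}\label{sec:forms}

All the assertions are local, so we work over a small polydisc in $H$.
From now on, a vector field on $H$ acts on functions on the universal
curve \emph{with $\lambda$ held fixed}, unless stated otherwise. For
such a function $\Phi$, the symbol $d\Phi$ is its differential along the
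curve, and $\p_\lambda\Phi=d\Phi/d\lambda$.

\subsection{Extended primary differentials}\label{sec:ext}

Let $S=\lambda^{-1}(\{0,\infty\})$, and fix local coordinates
$\zeta_i=\lambda^{-1/n_i}$ at the poles. Cut $C$ into a canonical
polygon, and let $\Delta_{\alpha_j},\Delta_{\beta_j}$ denote the
increments between identified sides. For each
$z\in S\setminus\{\infty_0\}$ choose a slit in the polygon from
$\infty_0$ to $z$, and near its two ends branches of $\log\lambda$ cut
along it. The cuts avoid the $P_a$, meet $S$ only at the ends of the
slits, and have $\lambda$-images independent of $u$. Put
\[
h_p=\frac{\lambda^p}{p!},\qquad
\ell_p=h_p\Bigl(\log\lambda-\sum_{k=1}^p\frac1k\Bigr),\qquad p\ge0 .
\]

The integral $\Phi_I$ is holomorphic on the polygon minus $S$, depends
holomorphically on $u$, and satisfies
\begin{equation}\label{eq:data}
\begin{gathered}
\Phi_I-\sigma_z(\lambda)\ \text{is holomorphic at each } z\in S,
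\text{ and vanishes there if } z=\infty_0,\\
\Delta_{\alpha_j}\Phi_I=A_j(\lambda),\qquad
\Delta_{\beta_j}\Phi_I=B_j(\lambda)+\mathrm{const},
\end{gathered}
\end{equation}
where the constants may depend on $u$. In the logarithmic cases it also
has the jump $\pm2\pi\ii\,h_p$ of $\sigma_z$ across the slit. The
nonzero data are the following.
\begin{center}\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{llll}
\toprule
$I$ & data & $I^-$ & $\nu_I$\\
\midrule
$(\infty_i,j)$ &
$\sigma_{\infty_i}=\frac{\Gamma(r/n_i)}{n_i\Gamma(1+j/n_i)}\lambda^{j/n_i}$
& $(\infty_i,j-n_i)$ if $j>n_i$ & $j/n_i$\\
$(q,j)$ & $\sigma_q=(-1)^{j+1}(j-1)!\,\lambda^{-j}$ & $(q,j+1)$ & $-j$\\
$(\infty_i,p)_{\log}$ &
$\sigma_{\infty_0}=\ell_p/n_0$, \ $\sigma_{\infty_i}=-\ell_p/n_i$
& $(\infty_i,p-1)_{\log}$ if $p\ge1$ & $p$\\
$(q,p)_{\log}$ & $\sigma_{\infty_0}=\ell_p/n_0$, \ $\sigma_q=\ell_p$
& $(q,p-1)_{\log}$ if $p\ge1$; \ $(q,1)$ if $p=0$ & $p$\\
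$(\alpha_i,p)$ & $B_i=-h_{p+1}$ & $(\alpha_i,p-1)$ if $p\ge1$ & $p+1$\\
$(\beta_i,p)$ & $A_i=2\pi\ii\,h_p$ & $(\beta_i,p-1)$ if $p\ge1$ & $p$\\
\bottomrule
\end{tabular}
\end{center}
Here $\lambda(q)=0$, $j\ge1$ and $p\ge0$. In the first row
$r\in\{1,\dots,n_i\}$ is congruent to $j$ modulo $n_i$, and $n_0\nmid j$
when $i=0$. In the third row $i\ge1$. The three pairs of rows are the
pole, logarithmic and cycle types. The existence of these differentials
belongs to the setting of the theorem; compare
\cite{Dub96,Kr,Rom}. Every $I$ is the predecessor of a unique index
$I^+$. The indices with no predecessor are the initial ones, and we
denote them by $\mu,\rho,\tau$. Their number is
$(n_0-1)+\sum_{i\ge1}(n_i+1)+2g=N$.

Following \cite{Rom}, set
\[
D_e=e+\p_\lambda,\qquad D_E=E+\lambda\p_\lambda .
\]

\begin{rem}
These are the differentials of \cite[Subsection 2.2]{Ma}. There the same
singular parts and monodromies are prescribed for $\phi_I$, and
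$\Delta_{\alpha_j}\Phi_I=A_j+\kappa_j$ with $\kappa_j$ independent of
$u$. If $\nu_I=0$, the condition $\kappa_j=0$ is imposed directly.
Otherwise an Euler equation is imposed, by which
$D_E\phi_I-\nu_I\phi_I$ is zero or, in the logarithmic case, a
combination of $dh_p$ and pole-type differentials. Integrate it and
take $\alpha$-increments, first for the pole type and then for the other
types. Since $\lambda A_j'=\nu_IA_j$, this gives $\nu_I\kappa_j=0$.
\end{rem}

\subsection{Horizontal integrals}

Call a meromorphic function $f$ on the polygon \emph{normalized} if its
poles lie among the $P_a$, its $\alpha$-increments vanish, its
$\beta$-increments are constant, and $f(\infty_0)=0$. We use two
classical facts \cite[Section III.3]{FK}.
\begin{enumerate}[label=(R\arabic*)]
\item A normalized function without poles is zero, because a holomorphic
differential with vanishing $\alpha$-periods is zero.
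\item If $f$ and $h$ are normalized, then $\sum_a\Res_{P_a}f\,dh=0$.
Indeed, by Riemann's bilinear relation, $2\pi\ii$ times this sum is
$\sum_j(\oint_{\alpha_j}df\oint_{\beta_j}dh
-\oint_{\beta_j}df\oint_{\alpha_j}dh)$.
\end{enumerate}
Let $\Phi$ be a holomorphic function on the universal curve, defined
outside $S$ and some cuts that avoid the $P_a$. Call it
\emph{horizontal} if every $\p_a\Phi$ extends to a normalized function
on each curve.

Near $P_a$ write $\lambda=u_a+x_a^2/2$. In the coordinates $(u,x_a)$,
\begin{equation}\label{eq:fields}
\p_\lambda=\frac1{x_a}\frac{\p}{\p x_a},\quad
\p_b=\frac{\p}{\p u_b}-\frac{\delta_{ab}}{x_a}\frac{\p}{\p x_a},\quad
D_e=\sum_b\frac{\p}{\p u_b},\quad
D_E=\sum_bu_b\frac{\p}{\p u_b}+\frac{x_a}2\frac{\p}{\p x_a}.
\end{equation}
For $\Phi$ holomorphic near $P_a$, put
$\psi_a(\Phi)=(d\Phi/dx_a)(P_a)$, a function on $H$. By
\eqref{eq:fields},
\begin{equation}\label{eq:local}
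\begin{aligned}
\p_a\Phi&=-\psi_a(\Phi)/x_a+O(1), &\qquad
\psi_a(\p_b\Phi)&=\p_b\psi_a(\Phi)\quad(b\ne a),\\
\psi_a(D_e\Phi)&=e\,\psi_a(\Phi), &
\psi_a(D_E\Phi)&=(E+\tfrac12)\,\psi_a(\Phi).
\end{aligned}
\end{equation}
In particular, for horizontal $\Phi$ the only possible pole of
$\p_a\Phi$ is a simple pole at $P_a$. We write
$\psi(\Phi)=(\psi_1(\Phi),\dots,\psi_N(\Phi))$.

\begin{lem}\label{lem:shift}
Each $\Phi_I$ is horizontal, and $D_e\Phi_I=\Phi_{I^-}$. Unless $I$ is
logarithmic with $p\ge1$, the function $D_E\Phi_I-\nu_I\Phi_I$ is
constant.
\end{lem}

\begin{proof}
The data in \eqref{eq:data} and the jump across the slit depend only on
$\lambda$. Hence $\p_a$ annihilates them, and $\p_a\Phi_I$ is
normalized.

Let $D$ be $D_e$ or $D_E$, and let $\delta$ be $\p_\lambda$ or
$\lambda\p_\lambda$ accordingly. By \eqref{eq:fields}, $D\Phi_I$ is
holomorphic at the $P_a$. The field $\delta$ is holomorphic at the zeros
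of $\lambda$, since they are simple, and it is holomorphic and vanishes
at the poles. So $D\Phi_I$ satisfies \eqref{eq:data} with the data
$\delta\sigma_z,\delta A_j,\delta B_j$. By (R1), the data determine the
function. They may be changed by dropping a constant from $B_j$, or by
dropping from $\sigma_z$ a term that is holomorphic at $z$ and, if
$z=\infty_0$, vanishes there.

It remains to read the table. We have $h_p'=h_{p-1}$ and
$\ell_p'=\ell_{p-1}$ for $p\ge1$, and $\ell_0'=1/\lambda$. So
$\p_\lambda$ takes the data of $I$ to those of $I^-$, up to terms that
may be dropped. The operator $\lambda\p_\lambda$ multiplies the data by
$\nu_I$, except that $\lambda\ell_p'=p\ell_p+h_p$. For $p=0$ the extra
term gives $D_E\Phi_I=1/n_0$.
\end{proof}

\begin{lem}\label{lem:basis}
At every point of $H$, the $N$ vectors $\psi(\Phi_\mu)$ with $\mu$
initial form a basis of $\mathbb C^N$.
\end{lem}

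\begin{proof}
Let $\Phi$ be a constant combination of the $\Phi_\mu$ with
$\psi(\Phi)=0$ at some point $u$. On the curve over $u$, every
$\p_a\Phi$ vanishes by \eqref{eq:local} and (R1). Thus
$\p_\lambda\Phi=D_e\Phi-e\Phi=0$, that is, $d\Phi=0$ on this curve. The
principal parts, the $\beta$-increments and the $\alpha$-periods of
$d\Phi$ show in turn that all the coefficients vanish.
\end{proof}

\subsection{The closed one-forms}

For $\Phi,\Psi$ holomorphic near the $P_a$, define a one-form on $H$ by
\[
\omega(\Phi,\Psi)=\sum_a\psi_a(\Phi)\,\psi_a(\Psi)\,du_a .
\]

\begin{prop}\label{prop:forms}
If $\Phi$ and $\Psi$ are horizontal, then $\omega(\Phi,\Psi)$ is closed,
and
\begin{gather}
\psi_a(\Psi)\,\p_a\Phi=\psi_a(\Phi)\,\p_a\Psi,\label{eq:FFM}\\
d\bigl(\omega(\Phi,\Psi)(e)\bigr)=\omega(D_e\Phi,\Psi)+\omega(\Phi,D_e\Psi).
\label{eq:cartan}
\end{gather}
Identity \eqref{eq:cartan} also holds with $E,D_E$ in place of $e,D_e$.
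\end{prop}

\begin{proof}
The two sides of \eqref{eq:FFM} are normalized and have the same
principal part, so they agree by (R1).

For $a\ne b$, apply (R2) to $f=\p_a\Phi$ and $h=\p_b\Psi$. At $P_b$ use
$\Res f\,dh=-\Res h\,df$. By \eqref{eq:local} we get
\[
\psi_a(\Phi)\,\p_b\psi_a(\Psi)=\psi_b(\Psi)\,\p_a\psi_b(\Phi),
\]
which is the classical symmetry of the rotation coefficients. Add the
same identity with $\Phi$ and $\Psi$ exchanged. The result is
$\p_b(\psi_a(\Phi)\psi_a(\Psi))=\p_a(\psi_b(\Phi)\psi_b(\Psi))$, so
$\omega=\omega(\Phi,\Psi)$ is closed.

Cartan's formula now gives $d(\omega(e))=\mathcal L_e\omega$ and
$d(\omega(E))=\mathcal L_E\omega$. These Lie derivatives apply $e$ and
$E+1$, respectively, to the coefficients of $\omega$. The second line of
\eqref{eq:local} finishes the proof.
\end{proof}

\section{Generalized Frobenius structures and principal hierarchies}
\label{sec:frob}

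In this section we prove Theorem~\ref{thm:main}. Write
$\eta=\eta_{\phi_0}$.

\subsection{Recursion vector fields}

By the chain rule,
\begin{equation}\label{eq:chain}
(X|_{\Phi_0}\lambda)\,\phi_0=-(X\Phi_0)\,d\lambda .
\end{equation}
With \eqref{eq:local}, this shows that $X|_{\Phi_0}\lambda$ has the
value $X(u_a)$ at $P_a$. So \eqref{eq:metric} becomes
\[
\eta=\sum_a\psi_a(\Phi_0)^2\,du_a^2,
\]
and $c(X,Y,Z)=\eta(X\circ Y,Z)$ is symmetric. Define
\[
\xi_\Phi=\sum_a\frac{\psi_a(\Phi)}{\psi_a(\Phi_0)}\,\p_a,\qquad
\xi_I=\xi_{\Phi_I}.
\]
Then
\begin{equation}\label{eq:dict}
\xi_{\Phi_0}=e,\qquad
\eta(\xi_\Phi\circ\xi_\Psi,\,\cdot\,)=\omega(\Phi,\Psi),
\end{equation}
and for horizontal $\Phi$, identity \eqref{eq:FFM} says that
\begin{equation}\label{eq:key}
(X\circ\xi_\Phi)\,\Phi_0=X\Phi\qquad\text{for every vector field $X$ on $H$.}
\end{equation}
Taking $X=e$ and using \eqref{eq:chain}, we find
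$(\xi_I|_{\Phi_0}\lambda)\,\phi_0=\phi_I-\Phi_{I^-}\,d\lambda$. Thus the
$\xi_I$ are the fields that \cite{Ma} constructs from contour data.

\subsection{Generalized Frobenius structure on $H$}

\begin{prop}\label{prop:frob}
The metric $\eta$ is flat, the initial fields $\xi_\mu$ form a flat
frame, and $\nabla c$ is symmetric. For every horizontal $\Phi$,
\begin{equation}\label{eq:rec}
\nabla_X\xi_\Phi=X\circ\xi_{D_e\Phi}.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:dict}, $\eta(\xi_\Phi,\xi_\mu)=\omega(\Phi,\Phi_\mu)(e)$.
Since $\psi(D_e\Phi_\mu)=0$, identity \eqref{eq:cartan} gives
\begin{equation}\label{eq:gram}
d\,\eta(\xi_\Phi,\xi_\mu)=\omega(D_e\Phi,\Phi_\mu).
\end{equation}

\emph{Flatness.} The form $\eta(\xi_\mu,\cdot)=\omega(\Phi_\mu,\Phi_0)$
is closed, so $\xi_\mu=\grad t_\mu$ for a function $t_\mu$. These
functions are local coordinates by Lemma~\ref{lem:basis}. By
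\eqref{eq:gram} with $\Phi=\Phi_\rho$, the matrix
$\eta^{-1}(dt_\rho,dt_\mu)=\eta(\xi_\rho,\xi_\mu)$ is constant. Hence
$\eta$ is flat and $\xi_\mu=\p/\p t^\mu$, where the flat coordinates
$t^\mu$ are obtained by raising the index of $t_\mu$.

\emph{Potentiality.} The form
$\sum_\tau c_{\mu\rho\tau}\,dt^\tau=\omega(\Phi_\mu,\Phi_\rho)$ is
closed. Since $c$ is symmetric, so is $\nabla c$.

\emph{Recursion.} Since $\xi_\mu$ is flat, \eqref{eq:gram} evaluated on
$X$ reads
$\eta(\nabla_X\xi_\Phi,\xi_\mu)=\eta(X\circ\xi_{D_e\Phi},\xi_\mu)$ for
all $\mu$. This is \eqref{eq:rec}.
\end{proof}

This proves (i). With Lemma~\ref{lem:shift} it also gives
$\nabla_X\xi_I=X\circ\xi_{I^-}$.

For (ii), note that $X\circ\nabla_Y\xi_I=X\circ Y\circ\xi_{I^-}$ is
symmetric in $X$ and $Y$, so $\xi_I$ is a Legendre field. It is
invertible exactly where $\phi_I$ vanishes at no $P_a$, and there
\[
\eta(\xi_I\circ X,\xi_I\circ Y)=\sum_a\psi_a(\Phi_I)^2X(u_a)Y(u_a)
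=\eta_{\phi_I}(X,Y).
\]

For (iii), let $\phi_0$ be of one of the stated types, and put
$\nu_0=\nu_{I_0}$. Lemma~\ref{lem:shift} and \eqref{eq:local} give
$E\psi_a(\Phi_0)=(\nu_0-\frac12)\psi_a(\Phi_0)$. Hence
$\mathcal L_E\eta=(2\nu_0+1)\eta$, and the charge is $1-2\nu_0$. The
relation $\mathcal L_E\circ=\circ$ is immediate in the coordinates
$u_a$. Since $Et_\mu=\omega(\Phi_\mu,\Phi_0)(E)$, the $E$-version of
\eqref{eq:cartan} gives $d(Et_\mu)=(\nu_\mu+\nu_0)\,dt_\mu$. So $E$ is
affine in flat coordinates, with diagonal linear part. Finally, if
$\phi_0\in\mathcal D$, then $e=\xi_{\Phi_0}$ is a constant combination
of the $\xi_\mu$, and is therefore flat.

\subsection{Principal hierarchy}\label{sec:hier}

It remains to study the flows $v_{T_I}=\xi_I\circ v_x$. The closed form
$\omega(\Phi_{I^+},\Phi_0)$ has a local primitive $F_{I^+}$, whose
gradient is $\xi_{I^+}$. In flat coordinates the recursion gives
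\[
v_{T_I}=\p_x\xi_{I^+}=\p_x\grad F_{I^+},\qquad
\p_{T_J}v_{T_I}=\p_x(\xi_I\circ\xi_J\circ v_x).
\]
The first formula shows that the flows are Hamiltonian. The second is
symmetric in $I$ and $J$, so they commute, as in \cite{LQZ2}. Since
$\xi_{I_0}=e$, we have $v_{T_{I_0}}=v_x$.

By \eqref{eq:chain}, the left side of \eqref{eq:lax} is
$-(v_{T_I}\Phi_0)\,d\lambda$. At fixed $\Phi_0$ we have
$\p_x\Phi_I=v_x\Phi_I+\p_x\lambda\cdot\p_\lambda\Phi_I$, so the right
side is $-(v_x\Phi_I)\,d\lambda$. By \eqref{eq:key}, the Lax equation is
therefore
\[
v_{T_I}\Phi_0=(\xi_I\circ v_x)\,\Phi_0 .
\]
The map $X\mapsto X\Phi_0$ is injective, because $X\Phi_0$ has the
principal part $-X(u_a)\psi_a(\Phi_0)/x_a$ at $P_a$. Thus
\eqref{eq:lax} is equivalent to $v_{T_I}=\xi_I\circ v_x$. This proves
(iv) and completes the proof of Theorem~\ref{thm:main}.\qed

\begin{rem}
The result does not depend on the calibration. The recursion determines
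the predecessor of a field uniquely and its successor up to a flat
field. So if one member of a recursion sequence is a constant
combination of the $\xi_I$, then all its members are. Equation
\eqref{eq:lax} is linear in $\Phi_I$, and hence it holds for these
combinations too. This covers the calibrations that satisfy the further
normalizations of \cite{LQZ2}.
\end{rem}

\section{Open extensions and their principal hierarchies}\label{sec:open}

We prove Theorem~\ref{thm:open}. All integrals are taken on the cut
surface, or are continued together along one path. The chosen part of
the universal curve has two coordinate systems, $(u,\lambda)$ and
$y=(t,s)$. Let $\widetilde\nabla$ be the flat connection defined by $y$.
Let $\star$ be the product whose orthogonal idempotents are
$\p_1,\dots,\p_N,\p_\lambda$. It is commutative and associative, and its
unity is $D_e$, as in \cite{PS}.

The product $\star$ projects to $\circ$ on $H$, and
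$(Y\star Z)(f)=Y(f)Z(f)$. Hence the $s$-components $G_{kl}$ of
$\p/\p y^k\star\p/\p y^l$ are
\begin{equation}\label{eq:G}
G_{\mu\rho}=\frac{f_\mu f_\rho-\sum_\tau c_{\mu\rho}^\tau f_\tau}{f_s},
\qquad G_{\mu s}=f_\mu,\qquad G_{ss}=f_s .
\end{equation}
For horizontal $\Phi$ put
\[
\Theta_\Phi=\sum_a\frac{\psi_a(\Phi)}{\psi_a(\Phi_0)}\,\p_a
+\frac{\p_\lambda\Phi}{\p_\lambda\Phi_0}\,\p_\lambda .
\]
For every vector field $Y$ we have
\begin{equation}\label{eq:keyopen}
(Y\star\Theta_\Phi)(s)=Y\Phi .
\end{equation}
This is \eqref{eq:FFM} for $Y=\p_a$, and it is trivial for
$Y=\p_\lambda$. Taking $Y=D_e$ shows that
$\Theta_\Phi=\xi_\Phi+(D_e\Phi)\,\p_s$ in the coordinates $y$.

Every polynomial in $\lambda$ is horizontal and has $\psi=0$. Put
$\Phi_s=\lambda$. Then $\p/\p y^l=\Theta_{\Phi_l}$ both for $l=\mu$ and
for $l=s$, so \eqref{eq:keyopen} gives $G_{kl}=\p\Phi_l/\p y^k$. Since
$G$ is symmetric, there is a function $F^o$ with
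\[
dF^o=\sum_\mu\Phi_\mu\,dt^\mu+f\,ds .
\]
Its Hessian is $G$, so \eqref{eq:G} gives \eqref{eq:open}. The open WDVV
equations state that the product with $H$-component $\circ$ and
$s$-component the Hessian of $F^o$ is associative. They hold because
this product is $\star$.

Finally, if $\Phi$ and $D_e\Phi$ are horizontal, then
\[
\widetilde\nabla_Y\Theta_\Phi=Y\star\Theta_{D_e\Phi}.
\]
The $H$-component of this identity is \eqref{eq:rec}, and its
$s$-component is \eqref{eq:keyopen} for $D_e\Phi$. So the fields
$\Theta_{\Phi_I}$ and $\Theta_{h_{p+1}}$ form recursion sequences that
contain the flat frame $\p/\p y^l$. For a loop $w=(v,s)$, the flow
$w_T=\Theta_\Phi\star w_x$ is
\[
v_T=\xi_\Phi\circ v_x,\qquad s_T=\p_x\Phi(t,s),
\]
again by \eqref{eq:keyopen}. The choices $\Phi=\Phi_I$ and
$\Phi=h_{p+1}$ give the flows of Theorem~\ref{thm:open}.\qed

\section{Almost-dual structures and their principal hierarchies}
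\label{sec:dual}

To prove Theorem~\ref{thm:dual} we repeat the argument with $E$ and
$D_E$ in place of $e$ and $D_e$. Only Lemmas~\ref{lem:shift}
and~\ref{lem:basis} need replacements. Put $L_p=(\log\lambda)^p/p!$.

\subsection{Recursion integrals and flat vector fields}

Let $\gamma$ be a closed contour that avoids $S$ and the $P_a$, moves
with $\lambda$ fixed, and satisfies $\oint_\gamma d\lambda/\lambda=0$.
Fix a branch of $\log\lambda$ along it. For $p\ge-1$, the integral
$\widehat\Phi_{\gamma,p}$ of \cite{Ma} is the normalized Cauchy
transform of $L_{p+1}$ along $\gamma$. We use only its standard
characterization. It is holomorphic on the polygon off $\gamma$, jumps
by $L_{p+1}$ across $\gamma$, has zero $\alpha$-increments and constant
$\beta$-increments, and vanishes at $\infty_0$. Continuing one of its
pieces across $\gamma$, as is done in \cite{Ma}, adds a polynomial in
$\log\lambda$. This changes neither $\psi$ nor the bracket in
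\eqref{eq:lax}.

The jump depends only on $\lambda$. So the proof of
Lemma~\ref{lem:shift} shows that $\widehat\Phi_{\gamma,p}$ is horizontal
and that
\[
D_E\widehat\Phi_{\gamma,p}=\widehat\Phi_{\gamma,p-1},\qquad
\text{where }\widehat\Phi_{\gamma,-2}=0 .
\]
The differential $d\widehat\Phi_{\gamma,-1}$ is holomorphic on $C$. Up
to sign, its $\alpha$-periods are the intersection numbers
$\alpha_j\cdot\gamma$, so it vanishes when these do.

The classes in $H_1(C\setminus S)$ with
$\oint_\gamma d\lambda/\lambda=0$ and all $\alpha_j\cdot\gamma=0$ have
rank $(2g+|S|-1)-1-g=N-g$. Choose contours $\gamma_k$ representing a
basis of them. Choose also contours $\beta'_j$ with
$\oint_{\beta_j'}d\lambda/\lambda=0$ that are homologous to $\beta_j$ in
$C$. Denote the $N$ functions $\widehat\Phi_{\gamma_k,0}$ and
$\widehat\Phi_{\beta'_j,-1}$ by $\Psi_\mu$.

\begin{lem}\label{lem:dualbasis}
Each $D_E\Psi_\mu$ is locally constant, and the vectors $\psi(\Psi_\mu)$
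form a basis of $\mathbb C^N$ at every point of $H$.
\end{lem}

\begin{proof}
Each $D_E\Psi_\mu$ is horizontal and has zero differential along the
curve. By \eqref{eq:local} and (R1), it is also independent of $u$.

Suppose that
$\Psi=\sum c_k\widehat\Phi_{\gamma_k,0}+\sum c_j'\widehat\Phi_{\beta_j',-1}$
has $\psi(\Psi)=0$ at $u$. On the curve over $u$ we then have $E\Psi=0$,
so $d\Psi=\chi\,d\lambda/\lambda$ with
$\chi=D_E\Psi=\sum c_k\widehat\Phi_{\gamma_k,-1}$. The differential
$d\Psi$ has no increments and is holomorphic at $S$. Hence $\chi$ is a
function on $C$, locally constant off the $\gamma_k$, which jumps by
$c_k$ across $\gamma_k$ and vanishes near $S$. This means that
$\sum c_k\gamma_k$ is a boundary in $C\setminus S$, so all $c_k$ vanish.
Now $d\Psi=0$, and its $\alpha$-periods give $c_j'=0$.
\end{proof}

\subsection{Recursion integrals associated with $E$}

We need horizontal functions with $\widehat\Phi_{\mathrm{un},0}=\Phi_0$
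and $D_E\widehat\Phi_{\mathrm{un},p+1}=\widehat\Phi_{\mathrm{un},p}$. Up
to polynomials in $\log\lambda$, the following are those of \cite{Ma}.

Suppose first that $\nu_0\ne0$, and put $W=D_E\Phi_0-\nu_0\Phi_0$. By the
proof of Lemma~\ref{lem:shift}, $W$ is zero for the pole and cycle
types. For the logarithmic type it satisfies \eqref{eq:data}, and its
only data are singular parts proportional to $h_{\nu_0}$. In all cases
$W$ is horizontal and $D_EW=\nu_0W$. So we may take
\[
\widehat\Phi_{\mathrm{un},p}=\nu_0^{-p}\,\Phi_0-p\,\nu_0^{-p-1}\,W .
\]

Suppose now that $\nu_0=0$. Then $D_E\Phi_0$ is constant. By the
$E$-version of \eqref{eq:cartan}, the functions
$\omega(\Phi_0,\Psi_\mu)(E)$ and $\omega(\Psi_\rho,\Psi_\mu)(E)$ are
constant. The latter form an invertible matrix by
Lemma~\ref{lem:dualbasis}. Hence $\psi(\Phi_0)=\psi(\Psi)$ for a
\emph{constant} combination $\Psi$ of the $\Psi_\mu$. By (R1),
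$\Phi_0-\Psi$ is locally a function of $\lambda$ alone. Its
$D_E$-derivative is locally constant, so it equals
$\kappa\log\lambda+\kappa'$ with locally constant coefficients. Let
$\Psi^{(p)}$ be obtained from $\Psi$ by raising the second index of each
term by $p$. We take
\[
\widehat\Phi_{\mathrm{un},p}=\Psi^{(p)}+\kappa L_{p+1}+\kappa'L_p .
\]

\subsection{Principal hierarchy and open extension}

Put $\widehat\xi_\Phi=E\circ\xi_\Phi$. Then
\[
\widehat\xi_{\Phi_0}=E,\qquad
\widehat\eta(\widehat\xi_\Phi*\widehat\xi_\Psi,\,\cdot\,)=\omega(\Phi,\Psi),
\qquad X*\widehat\xi_\Phi=X\circ\xi_\Phi .
\]
The first two identities replace \eqref{eq:dict}. The proof of
Proposition~\ref{prop:frob} uses only \eqref{eq:dict},
Proposition~\ref{prop:forms}, and $N$ horizontal functions whose vectors
$\psi(\Phi_\mu)$ form a basis and satisfy $\psi(D_e\Phi_\mu)=0$. By
Lemma~\ref{lem:dualbasis} it therefore applies to
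$(\widehat\eta,*,E,D_E,\Psi_\mu)$. It shows that this is a generalized
Frobenius structure, that the $\widehat\xi_{\Psi_\mu}$ form a flat
frame, and that
\[
\widehat\nabla_X\widehat\xi_\Phi=X*\widehat\xi_{D_E\Phi}.
\]
So the fields of $\widehat\Phi_{\gamma,p}$ and
$\widehat\Phi_{\mathrm{un},p}$ form recursion sequences that contain a
flat frame and the unity. Their flows are
$v_T=\widehat\xi_\Phi*v_x=\xi_\Phi\circ v_x$, and
Subsection~\ref{sec:hier} puts them in the form \eqref{eq:lax}. The flow
$(\mathrm{un},0)$ is $v_T=v_x$.

For the open extension, repeat Section~\ref{sec:open} with the
idempotents $u_a\p_a$ and $\lambda\p_\lambda$ in place of $\p_a$ and
$\p_\lambda$, both in $\star$ and in $\Theta_\Phi$. The unity is then
$D_E$, formula \eqref{eq:G} holds with $f=\log\lambda$ and the structure
constants of $*$, and \eqref{eq:keyopen} is unchanged. Thus
$\Theta_\Phi=\widehat\xi_\Phi+(D_E\Phi)\,\p_s$. The coordinate fields
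are the $\Theta_\Phi$ with $\Phi=\Psi_\mu-(D_E\Psi_\mu)\log\lambda$ and
$\Phi=\log\lambda$. The construction of $F^o$ and of the flows then goes
through as before, with $L_{p+1}$ in place of $h_{p+1}$. This proves
Theorem~\ref{thm:dual}.\qed

\end{document}
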